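\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Estimation of KL Divergence:\\ Exact Asymptotic Minimax Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divergence $D(P\|Q)$ between two distributions on $k$ symbols is to be estimated from $m$ samples of $P$ and $n$ samples of $Q$, given that $P_i\le fQ_i$ for all $i$. The minimax quadratic risk is known within constant factors when $f\ge\log^2k$. Here its leading constant is determined. If $m\gg k/\log k$, $n\gg kf/\log k$ and $mf\gg k\log k$, the risk is asymptotic to
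\[
\max\Big\{\frac{\kappa\,k}{m\log k},\ K\Big(\frac{mf}{n}\Big)\frac{kf}{n\log k}\Big\}^2+V .
\]
The number $\kappa$ and the function $K$ are errors of best band-limited approximation on the line and in the plane, and $V$ is the largest efficient variance. The two sources of bias therefore combine through a maximum. The first entry of the maximum is shown to disappear when $mf\ll k\log k$. The limiting risk is also found at the critical sample sizes, where it does not vanish. The constant is left open in the transition window $mf\asymp k\log k$ when $mf/n$ is below a universal threshold.
\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be unknown distributions on $[k]=\{1,\dots,k\}$. We observe $m$ i.i.d.\ samples from $P$ and, independently, $n$ from $Q$, with histograms $M$ and $N$. The goal is to estimate the Kullback--Leibler (KL) divergence $D(P\|Q)=\sum_iP_i\log(P_i/Q_i)$. Bu, Zou, Liang and Veeravalli \cite{BZLV} showed that the worst-case risk is infinite unless the pair is restricted. They studied the class and the risk
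\[
\mathcal M_{k,f}=\{(P,Q):P_i\le fQ_i\ \forall i\},\qquad
R^*=\inf_{\hat D}\sup_{\mathcal M_{k,f}}\E\big[(\hat D(M,N)-D(P\|Q))^2\big].
\]
Their main theorem states that
\begin{equation}\label{eq:old}
R^*\asymp\Big(\frac{k}{m\log k}+\frac{kf}{n\log k}\Big)^2+\frac{\log^2f}{m}+\frac fn ,
\end{equation}
provided that $m\gtrsim k/\log k$, $n\gtrsim kf/\log k$, $f\ge\log^2k$, $\log m\lesssim\log k$ and $\log^2n\lesssim k^{1-\epsilon}$. We replace \eqref{eq:old} by an asymptotic equality.

\subsection{Notations}
Limits are taken as $k\to\infty$, with $m$, $n$ and $f\ge2$ depending on $k$. Logarithms are natural, and $a\sim b$ means $a/b\to1$. The letter $C$ denotes constants independent of $k$, which may change from line to line. We write
\[
\ell=\log k,\qquad s=\frac{k}{m\ell},\qquad t=\frac{kf}{n\ell},\qquad
\rho=\frac ts=\frac{mf}{n},\qquad \beta=\frac{mf}{k\ell}=\frac{f}{s\ell^2}.
\]
The Fourier transform is $\hat h(\xi)=\int h(z)e^{-i\xi\cdot z}dz$, and the spectrum of $h$ is the support of $\hat h$. For a compact convex symmetric set $\Omega\subset\R^d$, let $\cB(\Omega)$ be the space of real continuous functions of polynomial growth with spectrum in $\Omega$. Put $\cB_\sigma=\cB([-\sigma,\sigma])$.

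\subsection{Comparison to Related Problems}
Han, Jiao and Weissman \cite{HJW} obtained the rate \eqref{eq:old} independently, for $\log(m+n)\lesssim\log k$. Both papers build on the entropy results of Wu and Yang \cite{WY} and Jiao et al.\ \cite{JVHW}. These works approximate by polynomials of degree $c\log k$ with $c$ small, and match $C\log k$ moments with $C$ large, so the constants in their bounds do not meet. We know of no earlier sharp constant for the divergence problem in this regime.

Several of our tools come from earlier work. The duality between approximation and pairs of priors underlies \cite{VV,CL,WY,PW}, and Cai and Low \cite{CL} used it to get a sharp constant in a Gaussian model. Entire functions of $\sqrt{P_i}$, namely Bessel functions, appear in the estimators of \cite{HOSW,HL}. Complex-analytic bounds on Poisson mixtures are used in \cite{PW}. Lemma~\ref{lem:iso} is the Segal--Bargmann isometry for the Poisson law \cite{AKK}. Multiplying $P_i$ by a regular substitute for $\log Q_i$ is the device of \cite{BZLV}.

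The difficulty particular to the divergence is that $P_i\log(P_i/Q_i)$ must be approximated jointly, on a cone. The cone is singular along the edge $P_i=0$ and at its apex, and these contribute different constants.

\subsection{Summary of Main Results}
Define
\[
\psi(w)=w^2\log w^2,\qquad \Psi(w,v)=w^2\log\frac{w^2}{w^2+v^2},\qquad
\Omega_\rho=\Big\{(\xi,\eta):\frac{\xi^2}{1+\rho}+\eta^2\le4\Big\}.
\]
For $b\ge0$ and $0\le\rho<\infty$, let
\[
\kappa(b)=\inf_{g\in\cB_2}\sup_{\R}\big(|\psi-g|-bw^2\big),\qquad
K(\rho,b)=\inf_{g\in\cB(\Omega_\rho)}\sup_{\R^2}\big(|\Psi-g|-bw^2\big).
\]
Let also $K(\infty,b)=\sup_w(A(w)-bw^2)$, where $A(w)=\inf_{g\in\cB_2}\|\Psi(w,\cdot)-g\|_\infty$. Write $\kappa=\kappa(0)$ and $K(\rho)=K(\rho,0)$. These are positive and finite, and $\rho K(\rho)=\kappa$ has a unique solution $\rho_*$ (Lemma~\ref{lem:const}). The number $\kappa$ is the Bernstein-type constant of $x\log x$ on $[0,1]$, about $0.227$ \cite{Ibr,JVHW}; we do not use this identification.

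With $\Lambda=P/Q$, let
\begin{equation}\label{eq:V}
V=\sup_{P\le fQ}\Big\{\frac{\Var_P(\log\Lambda)}{m}+\frac{\Var_Q(\Lambda)}{n}\Big\},\qquad \rr=s+t+\sqrt V,
\end{equation}
the supremum being over all finite alphabets. By Lemma~\ref{lem:V}, $\rr^2$ has the order of the right side of \eqref{eq:old}, and for $f\to\infty$
\begin{equation}\label{eq:Vlim}
V\sim\max_{0\le\theta\le1}\Big\{\theta(1-\theta)\frac{\log^2f}{m}+\theta\,\frac fn\Big\}.
\end{equation}

\begin{theorem}\label{thm:1}
Suppose that $s\to0$ and $t\to0$.
\begin{enumerate}
\item[(i)] If $\beta\to\infty$, or if $\rho\ge\rho_*$, then
\[
R^*\sim\max\Big\{\frac{\kappa\,k}{m\log k},\ K\Big(\frac{mf}{n}\Big)\frac{kf}{n\log k}\Big\}^2+V .
\]
\item[(ii)] If $\beta\to0$, then $R^*=K(\rho)^2t^2+V+o(\rr^2)$.
\item[(iii)] In all cases, $K(\rho)^2t^2+V-o(\rr^2)\le R^*\le\max\{\kappa s,K(\rho)t\}^2+V+o(\rr^2)$.
\end{enumerate}
\end{theorem}

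If $f\ge\log^2k$ and $s\to0$, then $\beta\to\infty$. So part (i) covers every case of \eqref{eq:old} in which the risk vanishes. It needs no upper bound on $m$ or $n$, and it allows bounded $f$. When $\beta\to\infty$, it also exhibits a sharp threshold: once $n\ge mf/\rho_*$, further samples from $Q$ do not reduce the bias term at all.

Part (ii) shows that the condition on $\beta$ is needed. For example, if $f=2$, $m=k$ and $n\sim k\log k$, then $R^*=o(\log^{-2}k)$, which is below the order in \eqref{eq:old}.

At the critical sample sizes the constraint $\sum_iP_i=1$ becomes active, and $b$ is its Lagrange multiplier.

\begin{theorem}\label{thm:2}
Suppose that $s\to s_0$ and $t\to t_0$, where the limits are finite and not both zero. Suppose also that $f\to\infty$ and $\log^2f=o(m)$. With $\rho_0=t_0/s_0\in[0,\infty]$, put
\[
B_0=\inf_{b\ge0}\{b+t_0K(\rho_0,b)\},\qquad
B_1=\inf_{b\ge0}\big\{b+\max\{s_0\kappa(b),\,t_0K(\rho_0,b)\}\big\}.
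\]
Then $B_0^2-o(1)\le R^*\le B_1^2+o(1)$. Moreover, $R^*\to B_1^2$ if $f\gg\log^2k$, and $R^*\to B_0^2$ if $f\ll\log^2k$.
\end{theorem}

Since $B_0=B_1$ when $s_0=0$, the two theorems give the exact asymptotics throughout the range of \eqref{eq:old}, except when $m\asymp k/\log k$ and $f\asymp\log^2k$ hold together. That corner lies in the window $\beta\asymp1$, where we have only the stated two-sided bounds.

\section{Properties of the Constants}

The following facts are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:const}
We have $0<\kappa<\infty$ and $0<K(\infty)\le K(0)<\infty$. For each $b\ge0$, $K(\cdot,b)$ is continuous and nonincreasing on $[0,\infty]$, and $(1+\rho)K(\rho,b)$ is nondecreasing. In particular, $\rho K(\rho)$ increases strictly from $0$ to $\infty$.
\end{lemma}

\begin{lemma}\label{lem:near}
Fix $\rho<\infty$, $b\ge0$ and $\epsilon>0$. There exist $\sigma\in(1,2)$, $g_1\in\cB_\sigma$ and $g_2\in\cB(\frac\sigma2\Omega_\rho)$, even in each variable, such that $\psi-g_1$ and $\Psi-g_2$ are bounded and
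\[
|\psi-g_1|\le\kappa(b)+\epsilon+bw^2,\qquad |\Psi-g_2|\le K(\rho,b)+\epsilon+bw^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:V}
For $f\ge2$ we have $V\asymp(\log^2f)/m+f/n$. If $f\to\infty$, then \eqref{eq:Vlim} holds.
\end{lemma}

We use two auxiliary functions. Let $\chi$ be the square of the Fourier transform of a smooth even probability density supported in $[-\frac12,\frac12]$. Then $\chi\in\cB_1$ and $0\le\chi\le1=\chi(0)$. Also $1-\chi(r)\le Cr^2$, and $|\chi(z)|\le C_j(1+|z|)^{-j}e^{|\im z|}$ on $\mathbb C$ for every $j$.

Let $\varphi\in\cB_1$ be an even Schwartz function with $\hat\varphi=1$ near $0$. Define a smoothed logarithm $L$ and its error $E$ by
\[
L(w^2)=\int\varphi(w-u)\log u^2\,du,\qquad E(y)=L(y)-\log y .
\]
An even entire function of $w$ is an entire function of $w^2$, so $L$ is entire. The Fourier transform of $E(w^2)$ is the smooth symbol $2\pi(1-\hat\varphi(\xi))/|\xi|$. Hence $E$ and all its derivatives decay faster than any power as $y\to+\infty$.

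\section{Minimax Quadratic Risk over $\mathcal M_{k,f}$}

\subsection{Poisson Sampling}
As in \cite{WY,BZLV}, we work with independent Poisson counts, but we change the sample sizes only by factors close to one. In this model the variance of an unbiased estimator can be computed exactly. Let $(X)_i=X(X-1)\cdots(X-i+1)$.

\begin{lemma}\label{lem:iso}
Let $G(\lambda)=\sum c_{ij}\lambda_1^i\lambda_2^j$ have real coefficients and satisfy $|G(\lambda)|\le Ce^{C|\lambda|}$ on $\mathbb C^2$. Let $X_j\sim\Poi(\lambda_j)$ be independent, and put $T=\sum c_{ij}(X_1)_i(X_2)_j$. Then $\E T=G(\lambda)$ and
\[
\E T^2=\E\big|G(\lambda_1+\sqrt{\lambda_1}Z_1,\ \lambda_2+\sqrt{\lambda_2}Z_2)\big|^2,
\]
where $Z_1,Z_2$ are independent standard complex Gaussians ($\E|Z_j|^2=1$).
\end{lemma}
\begin{proof}
In one variable, $\E(X)_i=\lambda^i$ and
\[
\E[(X)_i(X)_j]=\sum_l\binom il\binom jl\,l!\,\lambda^{i+j-l}=\E\big[(\lambda+\sqrt\lambda Z)^i(\lambda+\sqrt\lambda\bar Z)^j\big].
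\]
By Cauchy's estimates, the series with coefficients $|c_{ij}|$ also has exponential growth. We may therefore sum term by term.
\end{proof}

\subsection{Minimax Lower Bound}

\begin{proposition}\label{prop:low}
Assume the hypotheses of Theorem~\ref{thm:1} or Theorem~\ref{thm:2}, and let $\rho\to\rho_0\in[0,\infty]$. Put $B=K(\rho_0)t$ in the first case and $B=B_0$ in the second. Then
\[
R^*\ge B^2+V-o(\rr^2).
\]
If $\beta\to\infty$, the same holds with $B=\max\{\kappa s,K(\rho_0)t\}$ and $B=B_1$, respectively.
\end{proposition}
\begin{proof}[Outline of Proof]
We use two priors whose difference has a spectral gap. Keeping $Q$ fixed gives $\kappa s$; this needs $Q_i$ of order $\ell/(mf)$, which is affordable when $\beta\to\infty$. Taking $(P_i,Q_i)=(fw^2,w^2+v^2)/(n\ell)$ gives $K(\rho)t$. The counts can then be simulated from independent $\Poi((1+\rho)w^2/\ell)$ and $\Poi(v^2/\ell)$ variables, which explains the ellipse $\Omega_\rho$. An independent perturbation of five further symbols adds $V$. The full proof is in Appendix~\ref{app:B}.
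\end{proof}

\subsection{Minimax Upper Bound via Optimal Estimator}
Fix $\rho_1\in(0,\infty)$ and $b\ge0$, and put
\[
s_1=\max\{s,t/\rho_1\},\qquad m_1=\frac{k}{s_1\ell}\le m,\qquad n_1=\frac{m_1f}{\rho_1}\le n .
\]
The points $(x_i,y_i)=(m_1\ell P_i,\,n_1\ell Q_i)$ lie in the cone $\mathcal C=\{0\le x\le\rho_1y\}$. With $F(x,y)=x\log(x/y)$,
\begin{equation}\label{eq:D}
D(P\|Q)=\frac{s_1}{k}\sum_iF(x_i,y_i)+\log\frac f{\rho_1}.
\end{equation}

We approximate $F$ in two ways, with $g_1,g_2$ from Lemma~\ref{lem:near} at $\rho=\rho_1$. Away from the apex we use
\[
G_{\rm e}(x,y)=g_1(\sqrt x)-xL(y).
\]
Near the apex we write $x=\rho_1w^2$ and $y=w^2+v^2$, so that $F=\rho_1\Psi+x\log\rho_1$. Introduce polar coordinates by $\sqrt{1+\rho_1}\,w=r\cos\theta$ and $v=r\sin\theta$. Then $r^2=x+y$. Expand and truncate:
\[
G_{\rm a}=\rho_1g_2(w,v)+x\log\rho_1=\sum_{j\ge0}c_j(r)\cos2j\theta,\qquad
G_{\rm a}^J=\sum_{j<2J}\min\{1,2-\tfrac jJ\}\,c_j(r)\cos2j\theta .
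\]
The truncation is what makes $G^J_{\rm a}$ estimable from the actual counts. Finally, set
\begin{equation}\label{eq:G}
G=\chi(r/R)\,G_{\rm a}^J+\big(1-\chi(r/R)\big)G_{\rm e}.
\end{equation}
This is an entire function of $(x,y)$. We take $J=\lfloor c\ell\rfloor$ with a small constant $c$, and $R$ equal either to a large constant or to $J$.

Draw Poisson numbers of samples, with means $m'=m-m^{2/3}$ and $n'=n-n^{2/3}$, and let $M,N$ now be their histograms. Let $T_i=T(M_i,N_i)$ be the unbiased estimator of $G(x_i,y_i)$ from Lemma~\ref{lem:iso}. Put $U_1=\sum_iM_i/m'-1$ and $U_2=\sum_iN_i/n'-1$, and define
\begin{equation}\label{eq:est}
\hat D_0=\frac{s_1}{k}\sum_iT_i+(1+U_1)\log\frac f{\rho_1},\qquad
\hat D=\hat D_0-(\tilde D+1)U_1+U_2,
\end{equation}
where $\tilde D$ is the projection of $\hat D_0$ onto $[0,\log f]$. The correction removes the variance due to the random sample sizes. We output the projection of $\hat D$ onto $[0,\log f]$, or $0$ if the Poisson sizes exceed the available samples.

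\begin{proposition}\label{prop:up}
Let $s$ and $t$ be bounded, and fix $\rho_1$, $b$ and $\epsilon>0$. Then $R^*\le(1+o(1))(B^2+V)$ for each of
\[
B=b+s_1\big(\max\{\kappa(b),\rho_1K(\rho_1,b)\}+\epsilon\big),\qquad
B=b+s_1\big(\rho_1K(\rho_1,b)+\epsilon\big)+Cf/\ell^2,
\]
where $C$ depends only on $\rho_1$, $b$ and $\epsilon$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Passing to subsequences, we may assume that $\rho\to\rho_0$. The lower bounds follow from Proposition~\ref{prop:low} and the continuity of $K$.

For the upper bounds apply Proposition~\ref{prop:up}, with $b=0$ in Theorem~\ref{thm:1} and arbitrary fixed $b$ in Theorem~\ref{thm:2}. If $0<\rho_0<\infty$, take $\rho_1=\rho_0$; then $(s_1,\rho_1s_1)=(s,t)+o(s+t)$. If $\rho_0=0$, this pair is eventually $(s,\rho_1s)$. If $\rho_0=\infty$, it is eventually $(t/\rho_1,t)$. Let $k\to\infty$, then $\epsilon\to0$, then $\rho_1\to\rho_0$, using Lemma~\ref{lem:const}.

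The first choice of $B$ gives the general upper bounds. The second gives the remaining ones, because $f/\ell^2=\beta s$. In Theorem~\ref{thm:2} we have $V\to0$, and we take the infimum over $b$. Finally, the two bounds in Theorem~\ref{thm:1}(iii) coincide when $\rho\ge\rho_*$.
\end{proof}

\section{Conclusion}
We have found the leading constant of the minimax risk of KL divergence estimation under a density ratio bound. The bias is the larger of an edge term and an apex term, and the edge term disappears when $mf\ll k\log k$. Two questions remain. One is the constant in the window $mf\asymp k\log k$ when the edge term may dominate. The other concerns the case in which $\beta$ and $\rho$ both tend to zero. There our results give $R^*=o(\rr^2)$, but not the leading term.

\appendices

\section{Proofs of Lemmas \ref{lem:const}--\ref{lem:V}}\label{app:A}

\subsection{Preliminaries}
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor}, a real function $g$ lies in $\cB(\Omega)$ exactly when it extends to an entire function with
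\[
|g(z)|\le C(1+|z|)^C\exp\big(\max_{\xi\in\Omega}\xi\cdot\im z\big).
\]
If $g\in\cB_\sigma$ is bounded on $\R$, then $|g(z)|\le\|g\|_\infty e^{\sigma|\im z|}$ \cite[Thm.~6.2.4]{Boas}.

Let $\Phi(z)=|\im\sqrt z|$, so that $2\Phi(z)^2=|z|-\operatorname{Re}z$. Then $\Phi^2$ is subadditive. For $x>0$ we have $|z-x|^2/x=|z|^2/x+x-2\operatorname{Re}z\ge4\Phi(z)^2$. Hence
\begin{equation}\label{eq:Phi}
\Phi(z_1+z_2)^2\le\Phi(z_1)^2+\Phi(z_2)^2,\qquad \Phi(x+\sqrt x\,\zeta)\le|\zeta|/2\quad(x\ge0).
\end{equation}
For $j=1,2$, both $L^{(j)}(w^2)$ and $w^{2j}L^{(j)}(w^2)$ are bounded members of $\cB_1$. Therefore
\begin{equation}\label{eq:L}
|L^{(j)}(z)|\le C(1+|z|)^{-j}e^{\Phi(z)},\qquad |L(z)|\le C(1+|z|)^Ce^{\Phi(z)}.
\end{equation}

Put $\psi_0=w^2L(w^2)$ and $\Psi_0=\psi_0-w^2L(w^2+v^2)$. By \eqref{eq:Phi} and \eqref{eq:L}, their spectra lie in the unit ball. The errors $\psi-\psi_0$ and $\Psi-\Psi_0$ are bounded, and they tend to zero as $|w|\to\infty$, uniformly in $v$.

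We also use scaling. If $|\Psi-g|\le a+bw^2$, then $g_\theta(z)=\theta^{-2}g(\theta z)$ satisfies $|\Psi-g_\theta|\le a\theta^{-2}+bw^2$, and its spectrum is that of $g$ multiplied by $\theta$. The same holds for $\psi$, after subtracting $w^2\log\theta^2$ from $g_\theta$.

\subsection{Proof of Lemma \ref{lem:const}}
Finiteness follows by using $\psi_0$ and $\Psi_0$. Uniform limits preserve spectral inclusions, while $\psi$ and $\Psi(1,\cdot)$ are not entire. So $\kappa>0$ and $K(\infty)\ge A(1)>0$.

For $\rho<\rho'<\infty$ we have $\Omega_\rho\subset\Omega_{\rho'}\subset\sqrt{(1+\rho')/(1+\rho)}\,\Omega_\rho$. Scaling gives
\[
K(\rho',b)\le K(\rho,b)\le\frac{1+\rho'}{1+\rho}K(\rho',b).
\]
Restricting $g$ to lines on which $w$ is constant gives $K(\rho,b)\ge K(\infty,b)$. It remains to prove continuity at infinity.

The function $\Upsilon(w,v)=w^2E(w^2+v^2)$ is continuous and vanishes at infinity, and $\Psi=\psi-w^2L(w^2+v^2)+\Upsilon$. So $A(w)$ is the distance from $\Upsilon(w,\cdot)$ to $\cB_2$, and $A$ is bounded and uniformly continuous. Choose $\tilde g(w,\cdot)\in\cB_2$, piecewise constant in $w$, with $|\Upsilon-\tilde g|\le A(w)+\epsilon$.

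Convolve $\tilde g$ in $w$ with the probability density proportional to $\chi(Ww)$. For large $W$, the result approximates $\Upsilon$ within $A(w)+2\epsilon$. A rescaled $\psi_0$ in $\cB_W$ approximates $\psi$ within $O(W^{-2})$. We thus get $g$ with spectrum in $[-W,W]\times[-2,2]$ and
\[
|\Psi-g|\le A(w)+3\epsilon\le K(\infty,b)+3\epsilon+bw^2 .
\]
This rectangle lies in $(1+\epsilon)\Omega_\rho$ for large $\rho$. Scaling gives $K(\rho,b)\le(1+\epsilon)^2(K(\infty,b)+3\epsilon)$. \qed

\subsection{Proof of Lemma \ref{lem:near}}
Take a nearly optimal $g$ for $\Psi$, symmetrize it, and scale it with $\theta<1$ close to $1$. Then put $g_2=\chi(w/W)g+(1-\chi(w/W))\Psi_0$. Its error is bounded, since $\chi$ decays rapidly. The added error $(1-\chi(w/W))|\Psi-\Psi_0|$ tends to zero uniformly as $W\to\infty$, and the spectrum grows by at most $1/W$. The same argument with $\psi_0$ gives $g_1$. \qed

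\subsection{Proof of Lemma \ref{lem:V}}
For $P=(\theta,1-\theta)$ and $Q=(\theta/f,1-\theta/f)$ we have $\Var_P(\log\Lambda)\ge\theta(1-\theta)\log^2f$ and $\Var_Q(\Lambda)\ge\theta f-1$. For $\theta=\frac12$ we also have $\Var_Q(\Lambda)=(f-1)^2/(2f-1)\ge f/6$.

For any admissible pair, let $U=(\log\Lambda)_+/\log f\in[0,1]$ and $\theta=\E_PU$. Then $\Var_PU\le\theta(1-\theta)$ and $\E_P(\log\Lambda)_-^2\le1$. By convexity, $\Lambda\le f^U\le1+(f-1)U$. Hence
\[
\Var_P(\log\Lambda)\le\big(\sqrt{\theta(1-\theta)}\log f+1\big)^2,\qquad \Var_Q(\Lambda)=\E_P\Lambda-1\le\theta f .
\]
Both assertions follow. \qed

\section{Proof of Proposition \ref{prop:low}}\label{app:B}

\subsection{Duality and Priors}
Call $h$ \emph{dual to} $\Omega$ if it is a real Schwartz function, $\|h\|_1\le1$, and $\hat h$ vanishes on a neighborhood of $\Omega$.

\begin{lemma}\label{lem:dual}
Let $\phi$ be continuous with polynomial growth, and let $\omega\ge0$ be a polynomial. Then
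\[
\inf_{g\in\cB(\Omega)}\sup(|\phi-g|-\omega)\le a:=\sup_{h\text{ dual to }\Omega}\int(\phi h-\omega|h|).
\]
\end{lemma}
\begin{proof}
Assume $a<\infty$, and note that $a\ge0$. On the linear span of the dual functions, $|\int\phi h|\le\int(a+\epsilon+\omega)|h|$. Extend this functional to the weighted $L^1$ space by the Hahn--Banach theorem. We obtain $\phi_1$ with $|\phi_1|\le a+\epsilon+\omega$ such that $\phi-\phi_1$ annihilates every dual $h$. So $\phi-\phi_1$ has spectrum in $\Omega$, and it agrees almost everywhere with some $g\in\cB(\Omega)$. By continuity, $|\phi-g|\le a+\epsilon+\omega$ everywhere.
\end{proof}

\begin{lemma}\label{lem:prior}
Let $d\in\{1,2\}$, and let $h$ be dual to the ball of radius $2$ in $\R^d$. There exist a constant $A_0$ and, for large $k$, probability measures $\pi_\pm$ on $\{u:\max_ju_j^2\le A_0\ell^2\}$ with the following properties.
\begin{enumerate}
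\item[(a)] If $\phi$ is continuous and $|\phi(u)|\le C(1+|u|)^5$, then $\int\phi\,d\pi_\pm\to\int\phi\,(|h|\pm h)+(1-\|h\|_1)\phi(0)$.
\item[(b)] $\int u_j^2\,d(\pi_+-\pi_-)=O(k^{-1/2})$ for each $j$.
\item[(c)] The mixtures $\nu_\pm=\int\bigotimes_j\Poi(u_j^2/\ell)\,d\pi_\pm$ have squared Hellinger distance $o(1/k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\sigma>2$ such that $\hat h=0$ on the ball of radius $\sigma$. Choose $W$ so large that $a=2+1/W$ satisfies $\sigma^2/(4a)=\frac12+\delta_0$ with $0<\delta_0$. Decreasing $\sigma$ if necessary, assume $\delta_0<1$. For $i\in\mathbb Z_{\ge0}^d$ let $\pi_i(z)=\prod_je^{-z_j^2}z_j^{2i_j}/i_j!$, and put
\[
h_k(u)=h(u)\,e^{-|u|^2/(W\ell)}\,\mathbf 1\{|u|^2\le2W\ell^2\},\qquad
\Delta(i)=\int\pi_i(u/\sqrt\ell)\,h_k(u)\,du .
\]
We first bound $\|\Delta\|_1$. Let $|T(i)|\le1$, and set $\phi(z)=e^{-z\cdot z/W}\sum_iT(i)\pi_i(z)$. Since $\sum_i|\pi_i(z)|=e^{2|\im z|^2}$, the function $\phi$ is entire and
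\[
|\phi(z)|\le\exp\big(-|\operatorname{Re}z|^2/W+a|\im z|^2\big).
\]
Shifting the contour gives $|\hat\phi(\xi)|\le Ce^{-|\xi|^2/(4a)}$. By Parseval's identity,
\[
\Big|\int\phi(u/\sqrt\ell)h(u)\,du\Big|\le C\int_{|\xi|\ge\sigma\sqrt\ell}e^{-|\xi|^2/(4a)}d\xi\le Ck^{-1/2-\delta_0}.
\]
The indicator in $h_k$ changes the integral by at most $k^{-2}$. Hence $|\int h_k|\le\|\Delta\|_1\le Ck^{-1/2-\delta_0}$.

Let $A_0=8W+4$ and $\eta=\ell^{-6}$. Let $\pi^0$ be a law under which the $u_j^2/\ell$ are independent and uniform on $[0,A_0\ell]$. Define
\[
\pi_\pm=(1-2\eta)(|h_k|\pm h_k)\,du+\eta\,\pi^0+c_\pm\,\delta_{\{0\}},
\]
where $c_\pm$ makes the total mass one. Then $c_\pm\ge\eta-|\int h_k|\ge0$. Property (a) follows from dominated convergence, $\int h=0$ and $\eta\ell^5\to0$.

Call $i$ small if $i_j+1\le A_0\ell/2$ for all $j$, and large otherwise. For small $i$, Markov's inequality for the gamma distribution gives $\nu_\pm(i)\ge\eta(2A_0\ell)^{-d}$. If the Poisson means are at most $2W\ell$, a Chernoff bound shows that $i$ is large with probability $O(k^{-2})$. Also $\|\nu_+-\nu_-\|_1\le4\|\Delta\|_1$. The squared Hellinger distance is therefore at most
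\[
\sum_{\rm small}\frac{(\nu_+-\nu_-)^2}{\nu_+}+\sum_{\rm large}|\nu_+-\nu_-|\le C\ell^8k^{-1-2\delta_0}+Ck^{-2},
\]
which proves (c).

Finally, $\int u_j^2h_k=\ell\sum_ii_j\Delta(i)$. The small $i$ contribute $O(\ell^2\|\Delta\|_1)$. By the Cauchy--Schwarz inequality, the large $i$ contribute $O(\ell^2/k)$. This proves (b).
\end{proof}

\subsection{The Bias Term}
A \emph{block} is a dual function $h$ of one of three kinds, with a gain $\gamma$ and a mass $\mu$.
\begin{itemize}
\item \emph{Edge}, allowed if $\rho_0<\infty$ and $\beta\to\infty$. Here $h(w)$ is dual to $[-2,2]$, $\gamma=s\int\psi h$ and $\mu=s\int w^2|h|$.
\item \emph{Apex}, allowed if $\rho_0<\infty$. Here $h(w,v)$ is dual to $\Omega_{\rho_0}$, $\gamma=t\int\Psi h$ and $\mu=t\int w^2|h|$.
\item \emph{Slice}, allowed if $\rho_0=\infty$. Here $w$ is fixed, $h(v)$ is dual to $[-2,2]$, $\gamma=t\int\Psi(w,v)h(v)\,dv$ and $\mu=tw^2$.
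\end{itemize}
By Lemma~\ref{lem:dual}, $\sup(\gamma-b\mu)$ is at least $s\kappa(b)$ over edge blocks, and at least $tK(\rho_0,b)$ over apex blocks or slice blocks. When $\rho_0=\infty$ we have $s=o(t)$, so edge blocks are not needed.

Fix $\epsilon>0$. Under Theorem~\ref{thm:1}, along a subsequence a single fixed block has $\gamma\ge B-\epsilon(s+t)$, and its mass tends to zero. Give it weight $\alpha=1$.

Under Theorem~\ref{thm:2}, evaluate $\gamma$ and $\mu$ at $(s_0,t_0)$. The set of pairs $(\mu,\gamma)$ contains $(0,0)$. By Lagrange duality, the supremum of $\gamma$ over its convex hull, subject to $\mu\le1$, equals $\inf_{b\ge0}\{b+\sup(\gamma-b\mu)\}\ge B$. So there are finitely many blocks, with weights $\alpha$, such that $\sum\alpha=1$, $\sum\alpha\mu\le1$ and $\sum\alpha\gamma\ge B-\epsilon$.

Now fix a small $\delta>0$. Give each block $\lfloor\alpha(k-5)\rfloor$ symbols, with unnormalized masses
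\[
(p,q)=\Big(\frac{(1-\delta)w^2}{m\ell},\frac{A_0\ell}{mf}\Big)\ \ \text{(edge)},\qquad
(p,q)=\Big(\frac{(1-\delta)fw^2}{n\ell},\frac{w^2+v^2}{n\ell}\Big)\ \ \text{(apex, slice)}.
\]
Let $u$ be $\sqrt{1+2\delta}$ times $w$, $(\sqrt{1+\rho_0}\,w,v)$ or $v$, for the three kinds respectively. For small $\delta$, the signed measure with density $h$, written in the variable $u$, is dual to the ball of radius $2$. So Lemma~\ref{lem:prior} supplies $A_0$ and $\pi_\pm$.

Draw a uniform sign $S$. Given $S$, draw the variables $u$ of all block symbols independently from their laws $\pi_S$. On these symbols $p\le(1-\delta)fq$.

We observe independent counts $\Poi((1+\delta)mp_i)$ and $\Poi((1+\delta)nq_i)$. For large $k$, the counts of one symbol can be simulated from $\bigotimes_j\Poi(u_j^2/\ell)$, without knowing $u$, by thinning and by adding independent counts of fixed mean. For an apex symbol, split the first Poisson variable into the $P$-count, the part of the $Q$-count due to $w^2$, and a discarded remainder. By Lemma~\ref{lem:prior}(c), the laws of all block counts under $S=\pm1$ have total variation distance $o(1)$.

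Let $\bar p$ and $\bar q$ be the expected total masses of the blocks. Then $\bar p\le1-\delta+o(1)$, and $\bar p\to0$ under Theorem~\ref{thm:1}. Edge blocks contribute $O(1/\beta)$ to $\bar q$, and the others contribute $O(t/f)$. Thus $\bar q\to0$.

On a slice block $p$ is constant. On the other blocks it is $w^2$ times a factor $O(1/(m\ell))$. By Lemma~\ref{lem:prior}(a),(b) and Chebyshev's inequality, the totals of $p$ and $q$ over any block differ from their means by
\begin{equation}\label{eq:fluct}
O_P\Big(\frac{\sqrt k}{m\ell}\Big)=o_P(m^{-1/2})\qquad\text{and}\qquad O_P\Big(\frac{\sqrt k}{n\ell}\Big)=o_P(n^{-1/2}).
\end{equation}
On each block, $p\log(p/q)$ equals $(1-\delta)s\psi/k$ or $(1-\delta)t\Psi/k$, plus $p$ times a deterministic factor $O(\log f+\log\ell)$. By \eqref{eq:fluct}, the fluctuation of this last part is $o_P(\sqrt V+s)$. Lemma~\ref{lem:prior}(a) and Chebyshev's inequality then give
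\begin{equation}\label{eq:blocks}
\sum_{\rm blocks}p_i\log\frac{p_i}{q_i}=\text{const}+S\bar\gamma+o_P(\rr),\qquad \bar\gamma=(1-\delta)\sum\alpha\gamma,
\end{equation}
where const is deterministic.

\subsection{The Variance Term}
Under Theorem~\ref{thm:2} we have $V=o(\rr^2)$. We then give one more symbol the masses $(1-\bar p,1-\bar q)$ and set $V_0=0$. The rest of this subsection concerns Theorem~\ref{thm:1}.

The objective in \eqref{eq:V} depends only on the $Q$-expectations of $\Lambda$, $\Lambda^2$, $\Lambda\log\Lambda$ and $\Lambda\log^2\Lambda$. By Carath\'eodory's theorem, some admissible pair on five symbols has value at least $(1-\delta)V$. Replace its $P$ by $(1-\delta)P+\delta Q$. The new ratio lies in $[\delta,(1-\delta/2)f]$, and $\Var_Q(\Lambda)$ is multiplied by $(1-\delta)^2$.

The logarithm of the ratio changes by at most $|\log(1-\delta)|+\sqrt{\delta/\Lambda}$, which is $O(\sqrt\delta)$ in $L^2(P)$. The new $P$ dominates $(1-\delta)$ times the old one. So the new pair, again written $(P,Q)$, has value $V_0\ge(1-C\sqrt\delta)V$ with an absolute constant $C$.

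For $|\vartheta|\le\Theta$, with $\Theta$ fixed, put $P_\vartheta=P(1+\vartheta a)$ and $Q_\vartheta=Q(1+\vartheta c)$, where
\[
a=\frac{\log\Lambda-D(P\|Q)}{m\sqrt{V_0}},\qquad c=-\frac{\Lambda-1}{n\sqrt{V_0}} .
\]
By Lemma~\ref{lem:V} and $f/n\to0$, the norms $\|a\|_\infty$ and $\|c\|_\infty$ are both $o(1)$ and $O(\sqrt V)$. Hence, uniformly in $\vartheta$,
\[
\frac{d}{d\vartheta}D(P_\vartheta\|Q_\vartheta)=\E_P[a\log\Lambda-c]+O\big((\|a\|_\infty+\|c\|_\infty)^2\big)=\sqrt{V_0}+o(\sqrt V).
\]
Give the five symbols the masses $(1-\bar p)P_\vartheta$ and $(1-\bar q)Q_\vartheta$. Their contribution to $\sum p_i\log(p_i/q_i)$ is $\text{const}+\vartheta\sqrt{V_0}+o(\sqrt V)$. Since $m\E_Pa^2+n\E_Qc^2=1$, their counts have Fisher information $1+\delta+o(1)$.

Draw $\vartheta$ independently of the blocks, with density $\Theta^{-1}\cos^2(\pi\vartheta/2\Theta)$. The van Trees inequality \cite{GL} bounds the Bayes quadratic risk from below by the reciprocal of the sum of the mean Fisher information and the information of the prior. The latter is $\pi^2/\Theta^2$.

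\subsection{Combining the Two Terms}
Give any remaining symbols zero mass. Let $|p|=\sum_ip_i$ and $|q|=\sum_iq_i$, and now write $P=p/|p|$ and $Q=q/|q|$. By \eqref{eq:fluct}, $|p|=1+o_P(m^{-1/2})$ and $|q|=1+o_P(n^{-1/2})$. So $(P,Q)\in\mathcal M_{k,f}$ with probability $1-o(1)$. On that event $0\le D(P\|Q)\le\log f$, and
\[
D(P\|Q)-\sum_ip_i\log\frac{p_i}{q_i}=(1-|p|)D(P\|Q)+|p|\log\frac{|q|}{|p|}=o_P(\sqrt V).
\]
With \eqref{eq:blocks}, this gives $D(P\|Q)=\Gamma+o_P(\rr)$, where $\Gamma=\Gamma_0+S\bar\gamma+\vartheta\sqrt{V_0}$ and $\Gamma_0$ is deterministic.

The pair consisting of $S$ and the block counts is independent of $\vartheta$ and the other counts. Posterior variances therefore add, and the Bayes risk for $\Gamma$ is at least
\begin{equation}\label{eq:bayes}
(1-o(1))\bar\gamma^2+\frac{V_0}{1+\delta+\pi^2/\Theta^2+o(1)} .
\end{equation}

Take any estimator with worst-case risk $R'$ for sample sizes $m,n$. With probability $1-o(1)$ the Poisson totals are at least $m$ and $n$. Given the parameters and the totals, random subsamples of these sizes are i.i.d.\ from $P$ and $Q$. Apply the estimator to them, and project the result onto an interval $[\Gamma_0-C\rr,\Gamma_0+C\rr]$ that always contains $\Gamma$. If there are too few samples, output $\Gamma_0$.

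Events of probability $o(1)$ now cost only $o(\rr^2)$. So this rule has Bayes risk at most $(\sqrt{R'}+o(\rr))^2+o(\rr^2)$ for $\Gamma$. Compare with \eqref{eq:bayes}, and let $\delta\to0$, $\Theta\to\infty$ and $\epsilon\to0$. \qed

\section{Proof of Proposition \ref{prop:up}}\label{app:C}

Constants in this appendix may depend on $\rho_1$, $b$ and $\epsilon$, but not on $J$ or $R$. Choose $g_1,g_2$ accurately enough that, with $\epsilon'=\epsilon/4$, on $\mathcal C$
\begin{equation}\label{eq:two}
|F-G_{\rm a}|\le\rho_1K(\rho_1,b)+\epsilon'+bx,\qquad
|F-G_{\rm e}|\le\kappa(b)+\epsilon'+bx+x|E(y)| .
\end{equation}
By Lemma~\ref{lem:near} and $x|E(y)|\le\rho_1y|E(y)|$, both errors are also bounded on $\mathcal C$.

\subsection{The Angular Coefficients}
Put $u=\sqrt{1+\rho_1}\,w$. As a function of $(u,v)$, $G_{\rm a}$ has spectrum in the disc of radius $\sigma$. So each $c_j$ is even and entire, and
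\[
|c_j(r)|\le C(1+|r|)^Ce^{\sigma|\im r|}\qquad(r\in\mathbb C),
\]
uniformly in $j$. Moreover, $c_j$ vanishes to order $2j$ at $0$, because homogeneous polynomials of degree below $2j$ are orthogonal to $\cos2j\theta$. For $j\ge1$ and $|r|\le j$, the maximum principle gives
\begin{equation}\label{eq:cj1}
|c_j(r)|\le C(1+j)^Ce^{2j}(|r|/j)^{2j}.
\end{equation}
Combining the two bounds, for $j\ge1$ and all complex $r$,
\begin{equation}\label{eq:cj2}
|c_j(r)/r^{2j}|\le C^j(1+|r|)^Ce^{\sigma|\im r|}(|r|^2+j^2)^{-j}.
\end{equation}
The function $Y_j=r^{2j}\cos2j\theta=\operatorname{Re}(u+iv)^{2j}$ is a homogeneous polynomial of degree $j$ in $(u^2,v^2)$, and hence in $(x,y)$. On $\mathbb C^2$ it satisfies $|Y_j|\le C^j(|x|+|y|)^j$. Since $c_j(r)/r^{2j}$ and $\chi(r/R)$ are entire in $r^2=x+y$, the function $G$ in \eqref{eq:G} is entire. It satisfies the growth condition of Lemma~\ref{lem:iso}.

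\subsection{Bounds on the Bias}
By \eqref{eq:cj1}, $|G_{\rm a}-G_{\rm a}^J|\le\sum_{j>J}|c_j(r)|\le\epsilon'$ for $r\le J/10$ and large $J$.

For larger $r$, note that $G_{\rm a}^J=\mathcal V_JG_{\rm a}$, where $\mathcal V_J$ is the de la Vall\'ee Poussin mean in the angle $2\theta$. It is twice one Fej\'er mean minus another, so its norm is at most $3$. The function $F/r^2$ is a multiple of $\cos^2\theta\log\cos^2\theta$ plus a real-analytic function of $\theta$. Its Fourier coefficients are $O(j^{-3})$, as one sees by multiplying the series
\[
\log|2\cos\theta|=\sum_{j\ge1}(-1)^{j+1}\frac{\cos2j\theta}{j}
\]
by $1+\cos2\theta$. Hence
\[
|F-G^J_{\rm a}|\le|F-\mathcal V_JF|+|\mathcal V_J(F-G_{\rm a})|\le Cr^2/J^2+C .
\]
For $r\ge J/10$ this is at most $Cr^2/J^2$. So, on all of $\mathcal C$,
\begin{equation}\label{eq:apex}
|F-G_{\rm a}^J|\le\rho_1K(\rho_1,b)+2\epsilon'+bx+Cr^2/J^2 .
\end{equation}

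\emph{Case I: $R$ is a large constant.} The term $x|E(y)|$ is bounded, and it tends to zero as $r\to\infty$ in $\mathcal C$. So $(1-\chi(r/R))\,x|E(y)|\le\epsilon'$ for large $R$. With $R$ fixed, $C\chi(r/R)r^2/J^2\le\epsilon'$ for large $J$. By \eqref{eq:two} and \eqref{eq:apex},
\[
|F-G|\le\max\{\kappa(b),\rho_1K(\rho_1,b)\}+\epsilon+bx .
\]

\emph{Case II: $R=J$.} Since $F-G_{\rm e}$ is bounded and $1-\chi(r/J)\le Cr^2/J^2$,
\[
|F-G|\le\rho_1K(\rho_1,b)+\epsilon+bx+C(x+y)/J^2 .
\]

Now sum over the symbols in \eqref{eq:D}, using $\frac{s_1}k\sum x_i=1$ and $\frac{s_1}k\sum y_i=f/\rho_1$. With $J=\lfloor c\ell\rfloor$, the absolute bias of $\hat D_0$ is at most the first value of $B$ in Case I, and at most the second in Case II.

\subsection{Bounds on the Variance}
For $(x,y)\in\mathcal C$ and $\zeta\in\mathbb C^2$, put $x'=x+\sqrt x\,\zeta_1$ and $y'=y+\sqrt y\,\zeta_2$. We claim that there is $\sigma'<2$ such that, for all sufficiently large $R\le J$,
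\begin{equation}\label{eq:rem}
\big|G(x',y')-G(x,y)-F_x\sqrt x\,\zeta_1-F_y\sqrt y\,\zeta_2\big|\le C^J(1+|\zeta|)^Ce^{\sigma'|\zeta|/2}.
\end{equation}
Here $F_x,F_y$ are the partial derivatives at $(x,y)$, and the two linear terms are read as zero if $x=0$.

Let $r'^2=x'+y'$. By \eqref{eq:Phi}, each of $\Phi(x')$, $\Phi(y')$ and $|\im r'|$ is at most $|\zeta|/2$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:cmp}
x\le2|x'|+|\zeta|^2,\qquad |x'|\le2x+|\zeta|^2,\qquad |x'|+|y'|\le4|r'|^2+3|\zeta|^2,
\end{equation}
and the first two also hold for $y$. Write $G=G_0+H$, where
\[
G_0=xL(x)-xL(y),\qquad H=\big(g_1(\sqrt x)-xL(x)\big)+\chi(r/R)\big(G_{\rm a}^J-G_{\rm e}\big).
\]

\emph{The term $G_0$.} By \eqref{eq:L}, its $xx$, $xy$ and $yy$ derivatives at $(x',y')$ are at most $Ce^{|\zeta|/2}$ times
\[
(1+|x'|)^{-1},\qquad(1+|y'|)^{-1},\qquad|x'|(1+|y'|)^{-2},
\]
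respectively. In Taylor's formula they are multiplied by at most $|\zeta|^2$ times $x$, $\sqrt{xy}$ and $y$. Apply \eqref{eq:cmp} and $x\le\rho_1y$ along the segment from $(x,y)$ to $(x',y')$. The second-order remainder is then at most $C(1+|\zeta|)^6e^{|\zeta|/2}$.

Also $G_0-F=xE(x)-xE(y)$. So $\sqrt x\,\partial_x(G_0-F)$ and $\sqrt y\,\partial_y(G_0-F)$ are bounded on $\mathcal C$. Thus $G_0$ satisfies \eqref{eq:rem}.

\emph{The term $H$.} Its first part is a bounded member of $\cB_\sigma$ in the variable $\sqrt x$. At $x'$ it is therefore at most $Ce^{\sigma|\zeta|/2}$. By \eqref{eq:L} and \eqref{eq:cmp},
\[
|G_{\rm e}(x',y')|\le C(1+|r'|+|\zeta|)^Ce^{\sigma|\zeta|/2}.
\]
The same bound holds for $c_0(r')$. For $j\ge1$, \eqref{eq:cj2} and \eqref{eq:cmp} give
\[
\Big|\frac{c_j(r')}{r'^{2j}}\,Y_j(x',y')\Big|\le C^j(1+|r'|)^Ce^{\sigma|\zeta|/2}\Big(1+\frac{|\zeta|^2}{j^2}\Big)^j .
\]
For any $\eta>0$, the last factor is at most $C_\eta^je^{\eta|\zeta|}$. The factor $\chi(r'/R)$ absorbs the powers of $1+|r'|$, at a cost of $CR^Ce^{|\zeta|/(2R)}$, and $R^C\le C^J$. Hence
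\[
|H(x',y')|\le C^J(1+|\zeta|)^Ce^{\sigma'|\zeta|/2}
\]
for any $\sigma'\ge\sigma+2\eta+1/R$. For small $\eta$ and large $R$ we can take $\sigma'<2$. Setting $\zeta=0$ also bounds $H(x,y)$. This proves \eqref{eq:rem}.

Now define $\mathrm{rem}_i$ by
\[
T_i=G(x_i,y_i)+F_x\Big(\frac{m_1\ell M_i}{m'}-x_i\Big)+F_y\Big(\frac{n_1\ell N_i}{n'}-y_i\Big)+\mathrm{rem}_i .
\]
The $\mathrm{rem}_i$ are independent and centered. By Lemma~\ref{lem:iso}, $\E\,\mathrm{rem}_i^2$ is the mean square of the left side of \eqref{eq:rem} at
\[
\zeta=\sqrt\ell\,\big(\sqrt{m_1/m'}\,Z_1,\ \sqrt{n_1/n'}\,Z_2\big),\qquad|\zeta|\le(1+o(1))\sqrt\ell\,|Z| .
\]
The vector $Z$ has density proportional to $e^{-|Z|^2}$, and $\max_a(\sigma'\sqrt\ell\,a-a^2)=\sigma'^2\ell/4$. Therefore
\[
\E\,\mathrm{rem}_i^2\le C^{2J}k^{\sigma'^2/4+o(1)}=o(k),
\]
provided the constant $c$ in $J=\lfloor c\ell\rfloor$ is small. So $\mathrm{Rem}=\frac{s_1}k\sum_i\mathrm{rem}_i$ has variance $o(s_1^2)=o(B^2)$, uniformly over $\mathcal M_{k,f}$.

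\subsection{Bounds on the Risk}
Write $D=D(P\|Q)$. We have shown that $\hat D_0-D=\mathrm{bias}+\mathrm{Lin}+\mathrm{Rem}$, where $|\mathrm{bias}|\le B$ and
\[
\mathrm{Lin}=\sum_i(\log\Lambda_i+1)\Big(\frac{M_i}{m'}-P_i\Big)-\sum_i\Lambda_i\Big(\frac{N_i}{n'}-Q_i\Big).
\]
By Lemma~\ref{lem:V}, $\Var(\mathrm{Lin})\le CV$. Hence $\E(\tilde D-D)^2\le C(B^2+V)$. From \eqref{eq:est},
\[
\hat D-D=\mathrm{bias}+\big[\mathrm{Lin}-(D+1)U_1+U_2\big]+\mathrm{Rem}-(\tilde D-D)U_1 .
\]
The bracket is centered, and its variance is exactly
\[
\frac{\Var_P(\log\Lambda)}{m'}+\frac{\Var_Q(\Lambda)}{n'}\le(1+o(1))V .
\]
Splitting according to whether $U_1^2\le m^{-1/2}$, and using $\E U_1^4\le C/m^2$, we get
\[
\E\big[(\tilde D-D)^2U_1^2\big]\le m^{-1/2}\,\E(\tilde D-D)^2+m^{1/2}\log^2f\;\E U_1^4=o(B^2+V).
\]
Thus $\E(\hat D-D)^2\le(1+o(1))(B^2+V)$, and projection onto $[0,\log f]$ does not increase the error.

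Finally, the Poisson sizes exceed $m$ or $n$ with probability at most $e^{-m^{1/3}/2}+e^{-n^{1/3}/2}$. This event costs at most $\log^2f$ times its probability, which is $o(V)$. Averaging the estimator over its auxiliary randomness, given the original histograms, does not increase the risk. \qed

\end{document}
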